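\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\un}{un}

\title{Trees in tournaments without the regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benford and Montgomery proved that, for each $\alpha>0$ and all large $n$, an $n$-vertex oriented tree is contained in
\begin{enumerate}[label=\roman*),nosep]
\item every $((1+\alpha)n+k)$-vertex tournament, if it has $k$ leaves, and
\item every $(1+\alpha)n$-vertex tournament, if its maximum degree is at most $c(\alpha)n$.
\end{enumerate}
The first statement is the asymptotic form of a conjecture of Havet and Thomass\'e. We give one short proof of both, which uses neither the regularity lemma nor the earlier bounds in terms of the number of leaves. It shows that $k$ can be replaced in i) by the sum of a bounded number of the largest degrees of the tree.
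\end{abstract}

\section{Introduction}\label{sect:intro}

How large must a tournament be before it is forced to contain a given $n$-vertex oriented tree? Sumner conjectured in 1971 that $2n-2$ vertices are always enough, this being the number needed for a star with all its edges directed outwards. H\"aggkvist and Thomason~\cite{HT} gave the first linear bound. Later improvements include $3n-3$ by El Sahili~\cite{ES} and $\lceil(18n-23)/7\rceil$ by Ai and Lian~\cite{AL}, while K\"uhn, Mycroft and Osthus~\cite{KMO2} proved the conjecture for large $n$.

Trees that are far from stars should need fewer vertices. Havet and Thomass\'e (see~\cite{H}) conjectured that $n+k-1$ suffice for a tree with $k$ leaves. Bounds of the form $n+g(k)$ were obtained in~\cite{HT}, then with $g(k)=O(k^2)$ by Dross and Havet~\cite{DH}, and with $g(k)=O(k)$ by Benford and Montgomery~\cite{BM1}. In a second paper~\cite{BM2}, Benford and Montgomery established the conjecture asymptotically.

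\begin{theorem}[\cite{BM2}]\label{thm:leaves}
For each $\alpha>0$ there is some $n_0$ such that every oriented tree with $n\geq n_0$ vertices and $k$ leaves is contained in every tournament with at least $(1+\alpha)n+k$ vertices.
\end{theorem}

They also proved a companion result for the maximum degree. This had been known for constant degree by K\"uhn, Mycroft and Osthus~\cite{KMO1} and for polylogarithmic degree by Mycroft and Naia~\cite{MN}.

\begin{theorem}[\cite{BM2}]\label{thm:degree}
For each $\alpha>0$ there are $c>0$ and $n_0$ such that every oriented tree with $n\geq n_0$ vertices and maximum degree at most $cn$ is contained in every tournament with at least $(1+\alpha)n$ vertices.
\end{theorem}

The proofs in~\cite{BM2} combine the regularity lemma, a decomposition of the tournament into well-connected parts, and the $n+O(k)$ bound. Theorem~\ref{thm:leaves} further requires a long analysis of random homomorphisms. A second route to Theorem~\ref{thm:leaves} is contained in recent work of Liu and Gao~\cite[Theorem~3.3]{LG}, whose main aim is an exact bound when $n/k$ is large. They pack copies of a fixed rooted tree at one vertex using a regular partition, Hall's theorem and a numerical case analysis. They transfer this packing to other vertices by a fixed point argument, and then quote Theorem~\ref{thm:degree} to embed the rest of the tree.

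Here we prove both theorems at once. Let $D_K(T)$ be the sum of the $K$ largest degrees in a tree $T$.

\begin{theorem}\label{thm:main}
For each $\alpha>0$ there are $K$ and $n_0$ such that every oriented tree $T$ with $n\geq n_0$ vertices is contained in every tournament with at least $(1+\alpha)n+D_K(T)$ vertices.
\end{theorem}

This implies Theorems~\ref{thm:leaves} and~\ref{thm:degree} because $D_K(T)\leq k+2K$ and $D_K(T)\leq K\Delta(T)$. The only results we quote are El Sahili's bound, Thomason's theorem on oriented paths, McDiarmid's inequality and Brouwer's fixed point theorem.

We use the fixed point argument of Liu and Gao, and add two main ingredients. The first is a numerical score, defined from common neighbourhoods, which certifies that small trees can be attached to a vertex greedily while wasting one vertex per tree. These trees may have different shapes and linear size. The score replaces the regularity arguments and the case analyses of~\cite{BM2,LG}. The second is a greedy sweep along the tournament in order of out-degree, which replaces both the decomposition into well-connected parts and the $n+O(k)$ bound.

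Section~\ref{sect:prelim} contains our notation, an outline of the argument and some basic tools.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}

We write $|G|$ for the number of vertices of $G$, and $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of a vertex $v$. For $\diamond\in\{+,-\}$, the elements of $N^\diamond(v)$ are the \emph{$\diamond$-neighbours} of $v$, the opposite sign is $\bar\diamond$, and $d^\diamond(v,X)=|N^\diamond(v)\cap X|$. Degrees, leaves and components of an oriented forest are those of the underlying forest. For an oriented forest $F$, let $\un(F)$ be the least $N$ such that every $N$-vertex tournament contains a copy of $F$.

Let $t_+=\max\{t,0\}$. A statement made for $a\ll b$ holds whenever $a>0$ is small enough in terms of $b$. By \emph{directional duality} we mean applying a result after reversing every edge.

\subsection{Proof outline}

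Suppose first that $T$ is a core of bounded size with $x$ small trees attached. We sort these trees into boundedly many forests. For each forest we set aside a \emph{reserve} in the tournament, from which the forest can be attached to any vertex outside the reserve. Each reserve is larger than its forest by one vertex per tree, up to a small error. The core is then embedded outside the reserves, so about $|T|+x$ vertices suffice.

A general tree can be cut at boundedly many vertices so that every large piece has this form, and every other piece is a path or a bounded core with small trees attached. We order the tournament by out-degree and embed the pieces one at a time. A large piece, or the path or core of a small piece, goes into the earliest remaining vertices that still have many remaining in- and out-neighbours. The rest of a small piece goes anywhere. Few vertices are ever skipped, and the order in which the pieces appear lets us join them through a random set.

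In Section~\ref{sect:core} we treat trees with a bounded core, assuming that reserves exist (Theorem~\ref{thm:reserve}). In Section~\ref{sect:final} we deduce the main results. We construct the reserves in Section~\ref{sect:reserve}.

\subsection{Tree decomposition}

Given a subtree $S$ of a tree $T$, the \emph{weight} of $v\in V(S)$ is the number of vertices in the component of $T-E(S)$ containing $v$. The weight of a set is the sum of the weights of its elements. As in~\cite{BM2}, we cut long paths at places of low weight.

\begin{lemma}\label{lm:decomp}
Let $0<\eta<1$, $L\in\mathbb N$ and $K=\lceil 6L/\eta\rceil$. Every $n$-vertex tree $T$ has a subtree $S$ and an independent set $Z$ of vertices of degree $2$ in $S$ such that the following hold.
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{A1} Each component of $T-V(S)$ has at most $\eta n$ vertices.
\item\label{A2} $|Z|\leq K$, and $Z$ has weight at most $n/L$.
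\item\label{A3} Apart from paths of weight at most $\eta n$, the components of $S-Z$ have at most $K$ vertices in total.
\end{enumerate}
\end{lemma}

\begin{proof}
Root $T$. While more than $\eta n$ vertices remain, take a deepest vertex with more than $\eta n$ remaining descendants (counting itself), and delete these descendants. The set $M_0$ of vertices taken satisfies $1\leq|M_0|\leq1/\eta$, and each component of $T-M_0$ has at most $\eta n$ vertices. Let $S$ be the smallest subtree containing $M_0$, so that \ref{A1} holds.

Let $M$ consist of $M_0$ and the vertices of degree at least $3$ in $S$. The leaves of $S$ lie in $M_0$, so $|M|\leq2/\eta$. The forest $S-M$ consists of fewer than $|M|$ paths, whose vertices have degree $2$ in $S$. Each path has weight at most $\eta n$, since the vertices counted by its weight lie in one component of $T-M_0$.

From each of these paths with more than $2L$ vertices, put into $Z$ a lightest vertex among the first $L$ and a lightest vertex among the last $L$. Then $Z$ is independent, and \ref{A2} holds as the total weight is $n$. Each component of $S-Z$ is either the subpath between two such vertices or meets $M$. Those meeting $M$ have at most $(2L+1)|M|\leq K$ vertices in total, which gives \ref{A3}.
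\end{proof}

\subsection{Tree embedding results}

\begin{theorem}[El Sahili~\cite{ES}]\label{thm:ES}
If $T$ is an oriented tree with $|T|\geq2$, then $\un(T)\leq3|T|-3$. In particular, $\un(F)\leq3|F|$ for every oriented forest $F$.
\end{theorem}

\begin{theorem}[Thomason~\cite{T}]\label{thm:path}
If $P$ is an oriented path, then $\un(P)\leq|P|+1$.
\end{theorem}

The following consequence of Theorem~\ref{thm:ES} is also used in~\cite{BM2}.

\begin{corollary}\label{cor:extend}
Let $T'$ be a subtree of an oriented tree $T$, let $G$ be a tournament and let $U\subseteq V(G)$. Suppose $T'$ is copied into $G-U$ so that each vertex with a neighbour outside $T'$ has an image $v$ with $d^+(v,U),d^-(v,U)\geq3(|T|-|T'|)$. Then the copy extends to a copy of $T$ using vertices of $U$.
\end{corollary}

\begin{proof}
Embed the components $C$ of $T-V(T')$ in turn. The neighbourhood required for $C$ still has at least $3|C|$ unused vertices in $U$, so Theorem~\ref{thm:ES} applies.
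\end{proof}

We also need two standard facts about degrees.

\begin{proposition}\label{prop:deg}
In any tournament the following hold, as do their analogues for in-degrees.
\begin{enumerate}[label=\textup{\roman*)}]
\item For each $d\in\mathbb N$, fewer than $2d$ vertices have out-degree less than $d$.
\item For each real $h>0$, we have $\sum_v(h-d^+(v))_+\leq(h+1)^2/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The out-degrees of any $t$ vertices sum to at least $t(t-1)/2$, which gives i). If exactly $t$ vertices have out-degree less than $h$, then the sum in ii) is at most $th-t(t-1)/2\leq(h+1)^2/2$.
\end{proof}

\subsection{Probabilistic results}

A real function on the subsets of a set is \emph{$C$-Lipschitz} if adding one element changes its value by at most $C$. We use McDiarmid's inequality~\cite{McD} in the following form.

\begin{lemma}\label{lm:conc}
Let $X$ be a random subset of a set of size at most $3n$, with the elements included independently. If $g$ is $C$-Lipschitz, then
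\[
\mathbb P\big(|g(X)-\mathbb Eg(X)|>n^{2/3}\big)\leq2\exp\big(-2n^{1/3}/(3C^2)\big).
\]
\end{lemma}

Thus, for fixed $C$, any polynomial number of such functions are simultaneously within $n^{2/3}$ of their means with high probability.

\section{Embedding a bounded core and attached small trees}\label{sect:core}

The result of this section will embed the large pieces of our tree. It is important that $\eta$ does not depend on $K$.

\begin{theorem}\label{thm:core}
Let $\eta\ll\eps\ll1$, $K\in\mathbb N$ and $1/n\ll\eta,1/K$. Let $T$ be an oriented tree with $|T|\leq n$, and let $S$ be a subtree with $|S|\leq K$. If $T-V(S)$ has $x$ components, each with at most $\eta n$ vertices, then $\un(T)\leq|T|+x+14\eps n$.
\end{theorem}

We derive this from the next result, whose proof is deferred to Section~\ref{sect:reserve}. Given a forest $F$ with one root in each component, and a set $R$ of vertices of a tournament $G$, a \emph{root placement} of $F$ in $R$ is the restriction to the roots of an embedding of $F$ into $G[R]$.

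\begin{theorem}\label{thm:reserve}
Let $1/n\ll\eta\ll\eps\ll1$. Let $F$ be an oriented forest with $|F|\leq n$ and with $x$ rooted components, each with at most $\eta n$ vertices. Every tournament $G$ with $|G|\leq3n$ has a set $R$ of at most $|F|+x+3\eps n$ vertices such that, for each $v\in V(G)\setminus R$, at least $(\eta n)^x$ root placements of $F$ in $R$ send every root into $N^+(v)$.
\end{theorem}

We call $R$ a \emph{reserve} for $F$. By directional duality, the same holds with $N^-(v)$ in place of $N^+(v)$.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Take $\beta$ with $1/n\ll\beta\ll\eps/K$, and let $G$ be a tournament with $|T|+x+\lceil13\eps n\rceil\leq3n$ vertices. Root each component of $T-V(S)$ at its vertex with a neighbour in $S$, and call the component \emph{tiny} if it has at most $\beta n$ vertices. For $t\in V(S)$ and $\diamond\in\{+,-\}$, let $F_t^\diamond$ consist of the tiny components whose root is a $\diamond$-neighbour of $t$. Let $F^\diamond$ consist of the components which are not tiny and whose root is a $\diamond$-neighbour of some vertex of $S$.

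Apply Theorem~\ref{thm:reserve}, or its dual when $\diamond=-$, to each of these forests in turn, deleting each reserve before choosing the next. Use the parameters $(\beta,\eps/K)$ for each $F_t^\diamond$ and $(\eta,\eps)$ for each $F^\diamond$. The reserves have at most $|T|+x+12\eps n$ vertices in total, so they leave a set $W$ with $|W|\geq\eps n$.

Let $y\leq1/\beta$ be the number of components of $F^+\cup F^-$. Consider pairs consisting of a root placement of $F^+$ and one of $F^-$, each in its own reserve. Say that a pair \emph{suits} $v$ if it sends the roots of $F^+$ into $N^+(v)$ and those of $F^-$ into $N^-(v)$. There are at most $(3n)^y$ pairs, and each $v\in W$ is suited by at least $(\eta n)^y$ of them. Hence some pair suits at least $(\eta/3)^{1/\beta}\eps n\geq3K$ vertices of $W$.

Embed $F^+$ and $F^-$ according to this pair, and embed $S$ among the vertices of $W$ that it suits, using Theorem~\ref{thm:ES}. Finally, attach each $F_t^\diamond$ to the image of $t$ using the reserve for $F_t^\diamond$. This gives a copy of $T$.
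\end{proof}

\section{Proof of Theorems~\ref{thm:leaves}, \ref{thm:degree} and~\ref{thm:main}}\label{sect:final}

We first find an ordering of most of the tournament in which almost every pair of vertices is joined by many paths of length two. These paths can have any orientation except the one directed from the later vertex to the earlier. Median orders play a similar role in~\cite{BM1}, but here it is enough to order by out-degree.

\subsection{Connecting paths}

\begin{lemma}\label{lm:connect}
Let $1/n\ll\delta\ll1$ and let $G$ be a tournament with $|G|\leq3n$. There are sets $Y_0\subseteq Y\subseteq V(G)$, an ordered set $V\subseteq V(G)\setminus Y$ with $|V|\geq|G|-8\delta n$, and sets $X_v$, $v\in V$, each of size at most $n^{0.9}$, such that the following hold.
\begin{enumerate}[label=\textup{\textbf{B\arabic*}}]
\item\label{B1} Each $y\in Y_0$ has $d^+(y,Y),d^-(y,Y)\geq\delta^2n/2$.
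\item\label{B2} If $v$ precedes $w$ in $V$ and $w\notin X_v$, then $Y_0$ contains at least $\sqrt n$ vertices from each of
\begin{equation}\label{eq:three}
N^+(v)\cap N^+(w),\qquad N^-(v)\cap N^-(w),\qquad N^+(v)\cap N^-(w).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_0$ be induced by the vertices with in- and out-degree at least $\delta n$ in $G$. By Proposition~\ref{prop:deg}, $|G_0|\geq|G|-4\lceil\delta n\rceil$. Until $Y$ is chosen, we take all neighbourhoods and degrees in $G_0$.

Let $s=\lceil n^{0.8}\rceil$. Call an edge $a\to b$ of $G_0$ \emph{poor} if one of $d^+(b,N^+(a))$, $d^-(b,N^+(a))$ and $d^-(a,N^-(b))$ is less than $s$. Applying Proposition~\ref{prop:deg} inside each in- and out-neighbourhood shows that at most $6s|G_0|\leq18sn$ edges are poor.

Order $V(G_0)$ by non-increasing out-degree. If $v$ precedes $w$ and the edge between them is not poor, then each set in \eqref{eq:three} has at least $s$ vertices. This is immediate except for the third set when $w\to v$. In that case, $d^+(v)\geq d^+(w)$ gives
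\[
|N^+(v)\cap N^-(w)|\geq|N^+(w)\cap N^-(v)|\geq s.
\]

Include each vertex of $G$ in $Y$ independently with probability $\delta$, and let $Y_0=Y\cap V(G_0)$. By Lemma~\ref{lm:conc}, we can fix $Y$ so that $|Y|\leq3\delta n+n^{2/3}$, \ref{B1} holds, and each of the sets just considered has at least $\delta s-n^{2/3}\geq\sqrt n$ vertices in $Y_0$. Let $X_v$ be the set of vertices joined to $v$ by a poor edge, and let $V$ consist of the vertices $v\in V(G_0)\setminus Y$ with $|X_v|\leq n^{0.9}$. This last condition excludes at most $36sn^{0.1}=O(n^{0.9})$ vertices, so $|V|\geq|G|-8\delta n$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $1/n_0\ll\eta\ll\eps\ll\delta\ll\alpha,1$, and let $L=\lceil\delta^{-3}\rceil$ and $K=\lceil6L/\eta\rceil$. Let $T$ be an oriented tree with $n\geq n_0$ vertices. It suffices to embed $T$ in any tournament $G$ with $n+\lceil35\delta n\rceil+D_K(T)$ vertices, and by Theorem~\ref{thm:ES} we may assume $|G|\leq3n$. Take $S$ and $Z$ from Lemma~\ref{lm:decomp}, and $Y_0$, $Y$, $V$ and the sets $X_v$ from Lemma~\ref{lm:connect}.

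\medskip\noindent\textbf{Step 1: the pieces.}
Let $S_1,\ldots,S_r$ be the components of $S-Z$, where $r=|Z|+1$. Regarding each $z\in Z$ as an edge between two components gives a tree on these components. Every orientation of a tree is acyclic, so we can choose the labelling so that
\begin{equation}\label{eq:order}
i<j\quad\text{whenever $s\to z\to s'$ in $T$ with $s\in V(S_i)$, $z\in Z$ and $s'\in V(S_j)$.}
\end{equation}
Let $T_i$ consist of $S_i$ and the components of $T-V(S)$ attached to it, so that $|T_i|$ is the weight of $S_i$. Let $C_i=T_i$ if $|T_i|>\delta n$, and $C_i=S_i$ otherwise. Put $e_i=\un(C_i)-|C_i|\geq0$.

At most $1/\delta$ indices have $|T_i|>\delta n$, and by \ref{A3} the corresponding trees $S_i$ have at most $K$ vertices in total. For these indices, \ref{A1} and Theorem~\ref{thm:core} give $e_i\leq14\eps n+\sum_{v\in V(S_i)}d_T(v)$. For any other index, $C_i$ is a path or has at most $K$ vertices, so $e_i\leq2K$ by Theorem~\ref{thm:path} or~\ref{thm:ES}. Therefore
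\begin{equation}\label{eq:total}
\sum_{i=1}^r(|T_i|+e_i)\leq n+D_K(T)+14\eps n/\delta+2K(K+1)\leq|V|-26\delta n.
\end{equation}

\medskip\noindent\textbf{Step 2: the sweep.}
Start with $U=V$. At any time, let $U^*$ be the set of vertices $v\in U$ with $d^+(v,U),d^-(v,U)\geq6\delta n$. For $i=1,\ldots,r$ in turn, do the following.
\begin{itemize}
\item Let $I_i$ be the set of the first $\un(C_i)$ vertices of $U^*$, and embed $C_i$ in $G[I_i]$.
\item If $C_i\neq T_i$, extend this to a copy of $T_i$ using $U\setminus I_i$. Corollary~\ref{cor:extend} allows this, as here $|T_i|\leq\delta n$ and $|I_i|\leq3\delta n$.
\item Delete from $U$ the set $I_i$, the copy of $T_i$, and the set $X_v$ for each image $v$ of a vertex of $S_i$ with a neighbour in $Z$.
\end{itemize}
Round $j$ deletes $|T_j|+e_j$ vertices besides the sets $X_v$, and at most $2K$ such sets are deleted overall. By Proposition~\ref{prop:deg}, we always have $|U\setminus U^*|\leq4\lceil6\delta n\rceil$. So, by \eqref{eq:total}, round $i$ begins with
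\[
|U^*|\geq|T_i|+e_i+26\delta n-2Kn^{0.9}-4\lceil6\delta n\rceil\geq\un(C_i),
\]
and every round can be carried out. As $U$ shrinks, no vertex ever joins $U^*$. Hence all of $I_i$ precedes all of $I_j$ whenever $i<j$.

\medskip\noindent\textbf{Step 3: joining the pieces.}
Let $z\in Z$, and let $v\in I_i$ and $w\in I_j$, with $i<j$, be the images of its two neighbours in $S$. Then $v$ precedes $w$, and $w\notin X_v$. By \eqref{eq:order}, the vertices joined to $v$ and $w$ in the directions required for $z$ form one of the sets in \eqref{eq:three}. Since $|Z|\leq\sqrt n$, \ref{B2} lets us embed $Z$ using distinct vertices of $Y_0$.

By \ref{A2}, at most $\delta^3n$ vertices of $T$ remain, all in trees attached to $Z$. By \ref{B1}, each image of a vertex of $Z$ has at least $\delta^2n/2-K\geq3\delta^3n$ unused neighbours of each sign in $Y$. Corollary~\ref{cor:extend} now completes the copy of $T$.
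\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:leaves} and~\ref{thm:degree}]
Take $K$ from Theorem~\ref{thm:main} applied with $\alpha/2$. If $T$ has $k$ leaves, then $\sum_v(d_T(v)-2)_+=k-2$, so $D_K(T)\leq k+2K\leq k+\alpha n/2$ for large $n$. If $\Delta(T)\leq cn$ with $c=\alpha/(2K)$, then $D_K(T)\leq\alpha n/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:reserve}}\label{sect:reserve}

We will give each vertex $v$ a score with respect to each set $R$. In Section~\ref{sect:fixed} we choose $R$ so that every vertex outside $R$ scores almost as well as the best vertex inside it. In Section~\ref{sect:score} we define the score and show that some vertex inside $R$ scores well. In Section~\ref{sect:greedy} we turn a good score into an embedding.

\subsection{Choosing the reserve}\label{sect:fixed}

The next lemma and its proof are due to Liu and Gao~\cite[Lemma~2.2 and the proof of Lemma~3.2]{LG}. Rounding a fixed point in this way is also a known method for finding approximate pure equilibria in Lipschitz games (see~\cite{AS}).

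\begin{lemma}\label{lm:fixed}
Let $1/n\ll1/C$, let $\Omega$ be a set, and let $0\leq M\leq|\Omega|\leq3n$. For each $v\in\Omega$, let $g(v,\cdot)$ be a $C$-Lipschitz function on the subsets of $\Omega$. Then there is some $R\subseteq\Omega$ with $\big||R|-M\big|\leq n^{2/3}$ such that
\[
g(v,R)\geq g(u,R)-2n^{2/3}\qquad\text{for all $u\in R$ and $v\in\Omega\setminus R$.}
\]
\end{lemma}

\begin{proof}
Let $\Pi=\{\mu\in[0,1]^\Omega:\sum_v\mu_v=M\}$. For $\mu\in\Pi$, let $R_\mu$ contain each $v$ independently with probability $\mu_v$, and let $\Gamma(\mu)$ be the vector with entries $\Gamma_v(\mu)=\mathbb Eg(v,R_\mu)$. The map sending $\mu$ to the point of $\Pi$ nearest to $\mu-\Gamma(\mu)$ in Euclidean distance is continuous, and $\Pi$ is compact and convex. By Brouwer's theorem, it has a fixed point $\mu$.

If $\mu_u>0$ and $\mu_v<1$, then $\Gamma_v(\mu)\geq\Gamma_u(\mu)$. Indeed, otherwise moving a little mass from $u$ to $v$ would give a point of $\Pi$ nearer to $\mu-\Gamma(\mu)$. By Lemma~\ref{lm:conc}, some outcome $R$ of $R_\mu$ with positive probability has $|R|$ and every $g(v,R)$ within $n^{2/3}$ of their means. Since $\mu_u>0$ for $u\in R$ and $\mu_v<1$ for $v\notin R$, this set is as required.
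\end{proof}

\subsection{The score of a vertex}\label{sect:score}

Fix a tournament $G$, a sign $\diamond$, and reals $h>0$ and $b\geq0$. Given $v\in V(G)$ and $R\subseteq V(G)$, let $A_v=N^+(v)\cap R$ and $B_v=N^-(v)\cap R$. For $w\in B_v$, let $f_v(w)$ be the number of $a\in A_v$ with $w\in N^\diamond(a)$. Define
\[
\lambda(v,R)=\frac1{h^2}\sum_{w\in B_v}\big(h-f_v(w)\big)_+
\qquad\text{and}\qquad
g(v,R)=|A_v|-b\,\lambda(v,R).
\]
Thus the \emph{score} $g(v,R)$ is the out-degree of $v$ into $R$, less a penalty for those in-neighbours of $v$ which are hard to reach from $A_v$ in direction $\diamond$.

\begin{lemma}\label{lm:score}
Every non-empty $R\subseteq V(G)$ contains a vertex $u$ with
\[
g(u,R)\geq\frac{|R|-1}2-b\cdot\frac{(h+1)^2}{2h^2}.
\]
\end{lemma}

A vertex of maximum out-degree is used for a similar purpose in~\cite[Section~6]{BM2}. The choice between such a vertex and an average one, according to the sign, also appears in~\cite[Lemma~3.1]{LG}.

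\begin{proof}
Suppose that $\diamond=+$. Let $u$ have maximum out-degree in $G[R]$, so that $|A_u|\geq(|R|-1)/2$. Each $w\in B_u$ has $|A_u|-f_u(w)$ out-neighbours in $A_u$, and at most $|A_u|$ in $R$. Hence $f_u(w)\geq d^+(w,B_u)$, and Proposition~\ref{prop:deg}~ii) in $G[B_u]$ gives $\lambda(u,R)\leq(h+1)^2/(2h^2)$.

Suppose that $\diamond=-$. If $u,w\in R$ and $w\to u$, then $f_u(w)=|A_u\cap A_w|=d^+(u,A_w)$. By Proposition~\ref{prop:deg}~ii) in each $G[A_w]$,
\[
\sum_{u\in R}\lambda(u,R)=\frac1{h^2}\sum_{w\in R}\,\sum_{u\in A_w}\big(h-d^+(u,A_w)\big)_+\leq|R|\cdot\frac{(h+1)^2}{2h^2}.
\]
As $|A_u|$ has average $(|R|-1)/2$ over $u\in R$, the required inequality holds on average.
\end{proof}

\subsection{Embedding the forest}\label{sect:greedy}

The root of each component must go into $A_v$, so we wish to put as much of the rest as we can into $B_v$. As in~\cite{BM2,LG}, we split each component according to the directions of the edges at its root. As in~\cite{LG}, we first send the heavier side into $B_v$, and send the lighter side there once this becomes impossible. We can do so greedily, provided we use the vertices of $B_v$ with small $f_v$ first.

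\begin{proof}[Proof of Theorem~\ref{thm:reserve}]
We may assume that $x\geq1$ and $|G|>|F|+x+3\eps n$, as otherwise we can take $R=\emptyset$ or $R=V(G)$. Let $F$ have components $F_1,\ldots,F_x$ with roots $r_1,\ldots,r_x$. For a sign $\diamond$, let $Q_i$ be the union of the components of $F_i-r_i$ containing a $\diamond$-neighbour of $r_i$, and let $P_i$ be the union of the others. Put
\[
p_i=|P_i|+1,\qquad q_i=|Q_i|+1,\qquad p(i)=\sum_{j\leq i}p_j,\qquad q(i)=\sum_{j\leq i}q_j,
\]
and let $p=p(x)$ and $q=q(x)$. Note that $p,q\leq n$ and $p+q=|F|+x$. Choose $\diamond$ so that $q\geq p$, and set $b=q-p$ and $h=p+\eps n$. Label the components so that $q_i/p_i$ is non-increasing. Then $q(i)\geq p(i)q/p$, so
\begin{equation}\label{eq:prefix}
q(i)-p(i)\geq b\,p(i)/h\geq0\qquad\text{for each $0\leq i\leq x$.}
\end{equation}

Define the score using these $\diamond$, $h$ and $b$. Adding a vertex to $R$ changes the sum in $\lambda(v,R)$ by at most $3n$, so $g(v,\cdot)$ is $(4/\eps^2)$-Lipschitz. Take $R$ from Lemma~\ref{lm:fixed} with $\Omega=V(G)$ and $M=p+q+2\eps n=2h+b$. Then $|R|\leq|F|+x+3\eps n$.

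Fix $v\notin R$, and write $A$, $B$, $f$ and $\lambda$ for $A_v$, $B_v$, $f_v$ and $\lambda(v,R)$. Lemmas~\ref{lm:fixed} and~\ref{lm:score} give
\begin{equation}\label{eq:AB}
|A|\geq h+b\lambda-3n^{2/3}\qquad\text{and}\qquad|A|+|B|\geq h+q+\eps n-n^{2/3}.
\end{equation}
Let $m=\lceil\eta n\rceil$. We will embed $F_1,\ldots,F_x$ into $G[R]$ in turn so that, whatever the earlier choices, there are at least $m$ choices for the image $a_i\in A$ of $r_i$. This will prove the theorem. By Theorem~\ref{thm:ES}, it is enough at each step to find $3m$ unused $\diamond$-neighbours of $a_i$ to hold $Q_i$, and $3m$ unused $\bar\diamond$-neighbours to hold $P_i$.

Call an unused vertex of $A$ \emph{flexible} if it has at least $3m$ unused neighbours of each sign in $A$. By Proposition~\ref{prop:deg}, all but at most $12m$ unused vertices of $A$ are flexible. Let $\kappa=\eps^3n$ and $B_j=\{w\in B:f(w)<j\kappa\}$, so that $\emptyset=B_0\subseteq B_1\subseteq\dots\subseteq B_J=B$ for $J=\lceil3/\eps^3\rceil$. Call a subset of $B$ \emph{open} if at least $13m$ unused vertices of $A$ each have at least $3m$ unused $\diamond$-neighbours in it.

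\medskip\noindent\textbf{Stage 1.}
While $B$ is open, embed the next component $F_i$ as follows. Take the least $j$ for which $B_j$ is open. Let $a_i$ be any flexible vertex with at least $3m$ unused $\diamond$-neighbours in $B_j$; there are at least $m$ such vertices. Embed $P_i$ in $A$ and $Q_i$ in $B_j$, and mark one more unused vertex of $B_j$ as used. This step uses exactly $p_i$ vertices of $A$ and $q_i$ vertices of $B$.

We are done if this embeds all of $F$. Suppose instead that Stage~1 ends after $\ell<x$ steps.

\begin{claim}\label{clm:room}
At the end of Stage~1, at least $q-q(\ell)+\eps n/2$ vertices of $A$ are unused.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:room}]
The number in question is $|A|-p(\ell)$. If $p(\ell)+2\kappa\geq(1-\lambda)h$, then \eqref{eq:prefix} gives $q(\ell)-p(\ell)\geq b(1-\lambda)-2\eps^2n$. Adding the first inequality of \eqref{eq:AB}, and using $h+b=q+\eps n$, proves the claim. So assume that
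\begin{equation}\label{eq:early}
p(\ell)+2\kappa<(1-\lambda)h.
\end{equation}
Let $B'$ be the set of vertices of $B$ unused at the end of Stage~1. We will show that $|B'|\leq\lambda h+5\eps^2n$. Let $j\geq1$ be largest such that $B_j\setminus B_{j-1}$ contains at least $\eps^5n$ vertices of $B'$. If there is no such $j$, then $|B'|\leq J\eps^5n\leq4\eps^2n$. Otherwise $|B'\setminus B_j|\leq4\eps^2n$, and it remains to bound $|B'\cap B_j|$.

Suppose $0\leq i\leq\ell$ and $p(i)\leq(j-2)\kappa$. After $i$ steps, each vertex of $B_j\setminus B_{j-1}$ is a $\diamond$-neighbour of at least $\kappa$ unused vertices of $A$. So at least $\eps^8n^2$ pairs $(a,w)\in A\times B_j$ of unused vertices have $w\in N^\diamond(a)$. If $B_j$ were not open, there would be at most $13m\cdot3n+3n\cdot3m<\eps^8n^2$ such pairs. Hence $B_j$, and so also $B$, is open after $i$ steps.

As $B$ is not open after $\ell$ steps, there is a least $i\in\{0,\ldots,\ell\}$ with $p(i)>(j-2)\kappa$. The set $B_j$ was open before each of the first $i$ steps, so these steps used $q(i)\geq p(i)>(j-2)\kappa$ vertices of $B_j$. Moreover, $j\kappa<(1-\lambda)h$ by \eqref{eq:early}. This and the definition of $\lambda$ give
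\[
|B_j|(h-j\kappa)\leq\lambda h^2\leq(\lambda h+j\kappa)(h-j\kappa),
\]
so $|B_j|\leq\lambda h+j\kappa$. Thus $|B'\cap B_j|\leq\lambda h+2\kappa$, and $|B'|\leq\lambda h+5\eps^2n$ as desired.

By \eqref{eq:early}, we now have $|B|=q(\ell)+|B'|\leq q(\ell)+h-p(\ell)+5\eps^2n$. Subtracting this from the second inequality of \eqref{eq:AB} proves the claim.
\end{proof}

\noindent\textbf{Stage 2.}
From now on $B$ is never open. Embed each remaining component $F_i$ as follows, assuming for the moment that at least $\eps n/2$ vertices of $A$ are unused. Let $a_i$ be any flexible vertex with fewer than $3m$ unused $\diamond$-neighbours in $B$; there are at least $\eps n/2-25m\geq m$ such vertices. Embed $Q_i$ in $A$. If at least $6m$ vertices of $B$ are unused, then at least $3m$ of them are $\bar\diamond$-neighbours of $a_i$, and we embed $P_i$ in $B$. Otherwise, embed $P_i$ in $A$.

It remains to check the assumption at the start of each step. If at least $6m$ vertices of $B$ are unused, then each component $F_j$ already embedded in Stage~2 used exactly $q_j$ vertices of $A$, and the assumption follows from Claim~\ref{clm:room}. Otherwise, as at most $p+q$ vertices have been used in total, at least $|R|-p-q-6m\geq\eps n/2$ vertices of $A$ are unused. So all of $F$ is embedded.
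\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J.~Ai and X.~Lian. An improved finite bound for oriented trees in tournaments. arXiv:2608.11667, 2026.

\bibitem{AS} Y.~Azrieli and E.~Shmaya. Lipschitz games. \emph{Mathematics of Operations Research}, 38:350--357, 2013.

\bibitem{BM1} A.~Benford and R.~Montgomery. Trees with few leaves in tournaments. \emph{Journal of Combinatorial Theory, Series B}, 155:141--170, 2022.

\bibitem{BM2} A.~Benford and R.~Montgomery. Trees with many leaves in tournaments. arXiv:2207.06384, 2022.

\bibitem{DH} F.~Dross and F.~Havet. On the unavoidability of oriented trees. \emph{Journal of Combinatorial Theory, Series B}, 151:83--110, 2021.

\bibitem{ES} A.~El~Sahili. Trees in tournaments. \emph{Journal of Combinatorial Theory, Series B}, 92:183--187, 2004.

\bibitem{HT} R.~H\"aggkvist and A.~Thomason. Trees in tournaments. \emph{Combinatorica}, 11:123--130, 1991.

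\bibitem{H} F.~Havet. On unavoidability of trees with $k$ leaves. \emph{Graphs and Combinatorics}, 19:101--110, 2003.

\bibitem{KMO1} D.~K\"uhn, R.~Mycroft and D.~Osthus. An approximate version of Sumner's universal tournament conjecture. \emph{Journal of Combinatorial Theory, Series B}, 101:415--447, 2011.

\bibitem{KMO2} D.~K\"uhn, R.~Mycroft and D.~Osthus. A proof of Sumner's universal tournament conjecture for large tournaments. \emph{Proceedings of the London Mathematical Society}, 102:731--766, 2011.

\bibitem{LG} G.~Liu and Y.~Gao. A linear threshold for embedding trees with few leaves in tournaments. arXiv:2612.28847, 2026.

\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics, 1989}, pages 148--188. Cambridge University Press, 1989.

\bibitem{MN} R.~Mycroft and T.~Naia. Unavoidable trees in tournaments. \emph{Random Structures \& Algorithms}, 53:352--385, 2018.

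\bibitem{T} A.~Thomason. Paths and cycles in tournaments. \emph{Transactions of the American Mathematical Society}, 296:167--180, 1986.

\end{thebibliography}

\end{document}
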